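\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sha}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cz}{Calder\'on--Zygmund\ }
\renewcommand{\labelenumi}{(\roman{enumi})}

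\begin{document}

\title{The sharp $L^2$ bump theorem without angular smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Reznikov, Treil and Volberg proved that a bump condition on two weights, with the optimal integrability of the bumps, implies the two weight $L^2$ estimate for all \cz operators. We show that exactly the same condition suffices when the kernel has no regularity with respect to the direction of $x-y$. This covers rough homogeneous singular integrals, rough Calder\'on commutators, and their maximal truncations. For $p\ne2$ we obtain a theorem for logarithmic bumps, in a range of exponents that is sharp for the model operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $v,w$ be weights on $\R^d$, and let $M_\varphi$ denote multiplication by $\varphi$. The two weight problem asks when $M_{v^{1/p}}TM_{w^{1/p'}}$ is bounded in $L^p$. For $p=2$ and a \cz operator $T$, a sufficient condition is
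\begin{equation}\label{orl}
\sup_I\|v\|_{L^{\Phi_1}(I)}\|w\|_{L^{\Phi_2}(I)}<\infty,
\qquad \int^\infty\frac{dt}{\Phi_i(t)}<\infty .
\end{equation}
Here $\Phi_1,\Phi_2$ are Young functions, $I$ runs over all cubes, and the Orlicz norms are taken with respect to $dx/|I|$. This is the bump theorem of Nazarov, Reznikov, Treil and Volberg \cite{NRTV} and of Lerner \cite{Le1}, who treated all $p$. Later work weakened the assumption on the weights: see \cite{TV} for entropy bumps, and \cite{CRV}, \cite{La} and the recent theorem of Zhou \cite{Z} for separated bumps. In all these papers the kernel is smooth.

Much less is known for rough operators such as
\[
T_\Omega f(x)=\mathrm{p.v.}\int\frac{\Omega(x-y)}{|x-y|^d}f(y)\,dy,
\]
where $\Omega$ is bounded, homogeneous of degree zero and has mean zero on the sphere. They are of weak type $(1,1)$ by \cite{CR}, \cite{Se}. They also obey sparse bounds with one $L^1$ average and one $L^r$ average, $r>1$, see \cite{CCDO}. These bounds extend to maximal truncations \cite{Wu} and to non-convolution kernels \cite{CW}, and they give a bump theorem when one of the weights carries a power bump. See \cite{LPRR} for related weighted estimates.

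However, an example of Honz\'ik \cite{Ho} rules out a sparse bound with two $L^1$ averages. Honz\'ik and Lerner \cite{HL} have recently shown that the sharp power of the $A_2$ characteristic for $T_\Omega$ is $3/2$; they report that K.~Li obtained this independently. So rough operators are worse than smooth ones in weighted spaces, and the proofs in \cite{NRTV}, \cite{Le1} do not apply to them. We show that \eqref{orl} is nevertheless sufficient, with no loss in the integrability condition.

\subsection{What is done in the paper}
\begin{itemize}
\item We write a rough operator as a smooth one plus finitely many \emph{rough shifts}. The high frequency part of a block of such a shift is small on every function that puts little mass on thin slabs. As in Seeger's work \cite{Se}, the gain comes from smoothness along rays. We get it from a short computation in polar coordinates.
\item We dominate a rough shift by a positive form. The form records how many stopping cubes lie below a given cube, and at how many scales the functions are spread away from hyperplanes.
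\item We prove an embedding theorem for this form. The form is a double series, and for general bumps the bounds for its terms cannot simply be added. Summing it without loss is the main difficulty.
\end{itemize}
The doubly lacunary splitting of frequencies is the one used in \cite{HRT}. A comparison of stopping steps with ordinary generations also plays a central role in \cite{HL}. Lemma \ref{l:test} below is a testing estimate of the kind proved for sparse operators in \cite{Z}, where a similar supermartingale appears.

\subsection{Rough kernels and bumps}
\begin{df}
A \emph{rough \cz operator} is a bounded operator $T$ in $L^2(\R^d)$, given off the diagonal by a Borel kernel $K$ such that $|K(x,y)|\le C|x-y|^{-d}$ and, for some $\delta\in(0,1]$,
\begin{equation}\label{hold}
|K(x,y)-K(x',y')|\le C\,\frac{(|x-x'|+|y-y'|)^\delta}{|x-y|^{d+\delta}}
\end{equation}
whenever $|x-x'|+|y-y'|\le|x-y|/2$ and $x'-y'$ \emph{is a positive multiple of} $x-y$. We put $T^\sharp f(x)=\sup_{\e>0}\bigl|\int_{|x-y|>\e}K(x,y)f(y)\,dy\bigr|$.
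\end{df}

Every \cz operator is of this type. So is every bounded operator with kernel $\Omega(x-y)K_0(x,y)$, where $K_0$ is a standard kernel and $\Omega$ is bounded and homogeneous of degree zero. The latter class, studied in \cite{DL}, \cite{CW}, contains $T_\Omega$ and the rough Calder\'on commutators.

Call $\Psi:(0,1]\to(0,\infty)$ \emph{admissible} if $\Psi$ is decreasing, $s\Psi(s)$ is increasing, and
\[
C_\Psi:=\int_0^1\frac{ds}{s\Psi(s)}<\infty .
\]
Following \cite{NRTV}, put
\[
N_I^w(\lambda)=\frac{|\{x\in I:w(x)>\lambda\}|}{|I|},\qquad
\bn_\Psi(N)=\int_0^\infty N(\lambda)\Psi(N(\lambda))\,d\lambda .
\]
By \cite[Section 1.3]{NRTV}, for every Young function $\Phi$ with $\int^\infty dt/\Phi(t)<\infty$ there is an admissible $\Psi$ such that $\bn_\Psi(N_I^w)\le C\|w\|_{L^\Phi(I)}$.

\subsection{Main results}
All estimates are understood on the dense set of those $f$ for which $fw^{1/p'}$ is bounded and compactly supported. The assumption on the weights in our main theorem is exactly that of \cite[Theorem 1.2]{NRTV}.

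\begin{thm}\label{t:main}
Let $\Psi_1,\Psi_2$ be admissible, and let
\[
[v,w]:=\sup_I\bn_{\Psi_1}(N_I^v)\,\bn_{\Psi_2}(N_I^w)<\infty .
\]
Then for every rough \cz operator $T$
\[
\int\Bigl(|T(fw^{1/2})|^2+|T^\sharp(fw^{1/2})|^2\Bigr)v\,dx
\le C(T)\,C_{\Psi_1}C_{\Psi_2}[v,w]\,\|f\|_2^2 .
\]
In particular, \eqref{orl} implies that $M_{v^{1/2}}TM_{w^{1/2}}$ is bounded in $L^2$.
\end{thm}

The conditions $C_{\Psi_i}<\infty$ are necessary already for the Hilbert transform, see Section \ref{s:rem}.

\begin{thm}\label{t:p}
Let $1<p<\infty$, $\e_1,\e_2>0$, and
\begin{equation}\label{range}
\e_1+2\e_2>1-\frac2p,\qquad 2\e_1+\e_2>\frac2p-1 .
\end{equation}
Put $\Phi_1(t)=t\ln^{p-1+p\e_1}(e+t)$ and $\Phi_2(t)=t\ln^{p'-1+p'\e_2}(e+t)$. If
\begin{equation}\label{pbump}
\sup_I\|v\|_{L^{\Phi_1}(I)}^{1/p}\|w\|_{L^{\Phi_2}(I)}^{1/p'}\le1,
\end{equation}
then for every rough \cz operator $T$
\[
\|T(fw^{1/p'})\|_{L^p(v)}+\|T^\sharp(fw^{1/p'})\|_{L^p(v)}\le C(T,p,\e_1,\e_2)\|f\|_p .
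\]
\end{thm}

For smooth kernels $\e_1,\e_2>0$ is enough \cite{Le1}. Condition \eqref{range} is an additional restriction precisely when $p\ne2$. Proposition \ref{p:ex} shows that for rough shifts it is necessary, up to the case of equality. We do not prove its necessity for $T_\Omega$ itself.

\section{Reductions: rough shifts, positive forms and an embedding theorem}

\subsection{General setup}
A \emph{slab} of width $\rho$ is a set $\{x:|x\cdot\theta-a|\le\rho/2\}$ with $|\theta|=1$. We write $\sigma(F,\rho)$ for the supremum of $\int_H|F|$ over all slabs $H$ of width $\rho$.

We work with lattices $\cL$ in which every cube $I$, of side $\ell(I)$, is divided into $b^d$ congruent children. The number $b=b(d)$ is a power of $2$, so large that the children of $I$ meeting any one slab of width $\ell(I)/b$ have total measure at most $|I|/36$. We use the following notation.
\begin{itemize}
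\item $\ch_nI$ is the set of descendants of $I$ of \emph{depth} $n$, that is, of side $b^{-n}\ell(I)$.
\item $F(E)=\int_EF$, $\La F\Ra_I=F(I)/|I|$ and $\La F,G\Ra=\int FG$. The transpose of an operator is marked by $*$.
\item $E_I^nF=\sum_{J\in\ch_nI}\La F\Ra_J\1_J$ and $\Delta_I^n=E_I^n-E_I^0$.
\item The parameters $t,h,m,D$ run over $1,2,4,\dots$.
\end{itemize}
A family $\cV\subset\cL$ is \emph{Carleson} if $\sum_{V\in\cV,\,V\subset I}|V|\le C|I|$ for all $I\in\cL$. Constants in $\lesssim$ never depend on the weights, the functions or $\Psi_1,\Psi_2$. We put $0/0=0$.

\subsection{Rough shifts}
\begin{df}\label{d:shift}
A \emph{rough shift} with parameters $C_0$ and $\kappa\in(0,1/2]$ is a sum $\sha=\sum_{I\in\cL}\sha_I$ of integral operators with kernels $a_I$ supported in $I\times I$, such that
\begin{enumerate}
\item $|a_I|\le C_0|I|^{-1}$;
\item $\sha_I\1_I=\sha_I^*\1_I=0$;
\item for all $n\ge0$ and $F\in L^1(I)$,
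\[
\|(\sha_I-E_I^n\sha_IE_I^n)F\|_2\le C_0|I|^{-1/2}\|F\|_1^{1-\kappa}\,\sigma\bigl(F,b^{-n/2}\ell(I)\bigr)^\kappa,
\]
and the same holds for $\sha_I^*$.
\end{enumerate}
We put $\sha^\sharp F=\sup_{\e>0}|\sum_{\ell(I)>\e}\sha_IF|$.
\end{df}

Let $A=4b^d$, and fix an even integer $L\ge4$ such that
\begin{equation}\label{L}
A^{1/L}\le2^{\kappa/2},\qquad A^4b^{-\kappa L/8}\le1/2 .
\end{equation}
Put $\sha_{I,1}=E_I^L\sha_IE_I^L$ and
\[
\sha_{I,t}=E_I^{Lt}\sha_IE_I^{Lt}-E_I^{Lt/2}\sha_IE_I^{Lt/2},\qquad t\ge2 .
\]
Then $\sha_I=\sum_t\sha_{I,t}$, the kernel of $\sha_{I,t}$ is bounded by $2C_0/|I|$, and $\sha_{I,t}=\Delta_I^{Lt}\sha_{I,t}\Delta_I^{Lt}$. By (iii), or by (i) if $t=1$,
\begin{equation}\label{slab}
\|\sha_{I,t}F\|_2\lesssim|I|^{-1/2}\|F\|_1^{1-\kappa}\sigma\bigl(F,b^{-Lt/4}\ell(I)\bigr)^\kappa
\lesssim b^{-\kappa Lt/8}\|F\|_2
\end{equation}
for $F$ supported in $I$, and likewise for $\sha_{I,t}^*$. Since $\sum_I\|\Delta_I^nF\|_2^2\le n\|F\|_2^2$, the series $\sum_I\sha_I$ converges strongly to a bounded operator in $L^2$. In particular $|\sha F|\le\sha^\sharp F$ a.e.

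\subsection{Reduction to the martingale case}
\begin{thm}[Representation]\label{t:rep}
Every rough \cz operator can be written as $T=T_0+\sum_{i=1}^{3^d}\sha^{(i)}$, where $T_0$ is a \cz operator and the $\sha^{(i)}$ are rough shifts. Moreover
\[
T^\sharp F\le T_0^\sharp F+\sum_i(\sha^{(i)})^\sharp F+C\cM F,
\]
where $\cM$ is the Hardy--Littlewood maximal operator.
\end{thm}

\begin{thm}\label{t:shift}
The estimates of Theorems \ref{t:main} and \ref{t:p} hold for $\sha^\sharp$, uniformly over all rough shifts with given parameters. The bump conditions are needed only for $I\in\cL$.
\end{thm}

These two statements imply the main results. Indeed, for bounded compactly supported $F$, each of $|T_0F|$, $T_0^\sharp F$, $\cM F$ is dominated pointwise by a constant times a sum of $3^d$ expressions $\sum_{V\in\cV}\La|F|\Ra_V\1_V$, with Carleson families $\cV$ in dyadic lattices \cite{HRT}, \cite{Le2}. Such expressions are estimated by duality, H\"older's inequality, and Lemma \ref{l:carl} or inequality \eqref{pcarl} below. Neither of these depends on the value of $b$.

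\subsection{Positive forms}
Fix $I_0\in\cL$ and bounded functions $F,G$ on $I_0$. From now on all cubes are cubes of $\cL$ contained in $I_0$. The family $\cS$ of \emph{stopping cubes} contains $I_0$, and together with each $P$ it contains the maximal $I\subset P$ such that
\[
\La|F|\Ra_I>4\La|F|\Ra_P\quad\text{or}\quad\La|G|\Ra_I>4\La|G|\Ra_P .
\]
These cubes cover at most half of $P$, so $\cS$ is Carleson.

The \emph{rank} $r(I)$ of a cube, or $r(y)$ of a point, is the number of stopping cubes containing it. For $P\in\cS$ let $\cC(P)=\{I\subset P:r(I)=r(P)\}$. For $k\ge0$,
\begin{equation}\label{Om}
O_I^k:=\{y\in I:r(y)\ge r(I)+k\}\quad\text{satisfies}\quad|O_I^k|\le2^{1-k}|I| .
\end{equation}

Let $\cG$ be a finite family of cubes. For $y\in I$ define two counting functions:
\begin{align*}
r_I^n(y)&=r(J)-r(I),\qquad\text{where }y\in J\in\ch_nI,\\
q_I^n(y)&=\#\{J\in\cG:\ y\in J\in\ch_iI\text{ for some }0\le i<n\}.
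\end{align*}
Let $\eta=\frac12\min(1/p,1/p')$. For $h\le t$ put $k(t,h)=\lceil h/L\rceil$ if $h>t^\eta$, and $k(t,h)=0$ otherwise. Define
\[
B_{I,t,h}=\{y\in I:r_I^{Lt}(y)\ge2t,\ h\le q_I^t(y)<2h\},\quad
C_{I,t,h}=\{x\in I:r_I^{Lt}(x)\ge k(t,h)\},
\]
\[
\Lambda_{t,h}(F,G)=\sum_{I\in\cG}\frac1{|I|}\int_{B_{I,t,h}}|F|\int_{C_{I,t,h}}|G|,
\qquad\Lambda=\sum_t\sum_{h\le t}\Lambda_{t,h}.
\]

\begin{thm}[Domination]\label{t:dom}
Let $\sha$ be a rough shift and $\cK$ a finite family of cubes. Let $\chi_I=\1_{\{x:\,\e(x)<\ell(I)\}}$, where $\e(\cdot)\ge0$ is measurable. Then for some $\cG\subset\cK$
\[
\Bigl|\sum_{I\in\cK}\La\sha_IF,G\chi_I\Ra\Bigr|\lesssim
\sum_{P\in\cS}\La|F|\Ra_P\La|G|\Ra_P|P|+\Lambda(F,G)+\Lambda(G,F).
\]
\end{thm}

\begin{thm}[Embedding]\label{t:emb}
Let $F=fw^{1/p'}$ and $G=gv^{1/p}$, and let $\cG$ be arbitrary. Assume the bump conditions for $I\in\cL$.
\begin{enumerate}
\item In the setting of Theorem \ref{t:main}, $\Lambda(F,G)\lesssim(C_{\Psi_1}C_{\Psi_2}[v,w])^{1/2}\|f\|_2\|g\|_2$.
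\item In the setting of Theorem \ref{t:p}, $\Lambda(F,G)\lesssim\|f\|_p\|g\|_{p'}$.
\end{enumerate}
\end{thm}

Let us deduce Theorem \ref{t:shift}. The hypotheses are symmetric, so Theorem \ref{t:emb} bounds $\Lambda(G,F)$ as well. The sum over $\cS$ is of the type already discussed. Linearizing the supremum by a function $\e(x)$ and using duality, we get the required estimate for the maximal truncation of $\sum_{I\in\cK}\sha_I$, with $f\1_{I_0}$ on the right. Add the $p$th powers of these estimates over all $I_0$ of one generation, let the range of generations exhaust $\Z$, and apply Fatou's lemma.\qed

We record two elementary facts for later use.

\begin{lm}\label{l:count}
Consider the chain of cubes containing a point $y$.
\begin{enumerate}
\item Among any $t$ consecutive cubes, fewer than $2h$ belong to $\cG$ and satisfy $q_I^t(y)<2h$.
\item Let $k\ge1$. The cubes with $r_I^n(y)\ge k$ whose ranks lie among $j$ given consecutive integers are contained in $\lceil j/k\rceil$ runs of $n$ consecutive cubes.
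\end{enumerate}
\end{lm}
\begin{proof}
In both cases look at the largest cube $I$ in question. In (i) all the others are counted by $q_I^t(y)$. In (ii) the rank is at least $r(I)+k$ from depth $n$ on, and we repeat the argument from there.
\end{proof}

\begin{lm}\label{l:sel}
Let $\cQ$ be a finite family of cubes. Let $z(I)\ge0$ satisfy $\sum z(J)\le z(I)$ whenever the cubes $J\subset I$ are disjoint and have the same rank as $I$. Then there is a Carleson family $\cV\subset\cQ$, with an absolute constant, such that each $I\in\cQ$ lies in some $V=V(I)\in\cV$ with $r(V)=r(I)$ and $z(I)/|I|\le2z(V)/|V|$.
\end{lm}
\begin{proof}
For each rank, select the maximal cubes of $\cQ$ of that rank. Inside each of them select the maximal cubes of $\cQ$ of the same rank on which $z(I)/|I|$ more than doubles, and so on. At each step the total measure is at least halved. So the selected cubes of rank $r(J)+k$ inside a cube $J$ have total measure at most $2|O_J^k|$. Now use \eqref{Om}.
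\end{proof}

\section{Proof of (the Representation) Theorem \ref{t:rep}}

\subsection{The slab estimate}
\begin{lm}\label{l:four}
Let $k$ be bounded, compactly supported and uniformly Lipschitz along rays from the origin, and let $k_1(u)=u\cdot\nabla k(u)$. Then for $F\in L^1$ and $R>0$
\[
\int_{|\xi|\ge R}|\hat k|^2|\hat F|^2\,d\xi\lesssim\bigl(\|k\|_2^2+\|k_1\|_2^2\bigr)\|F\|_1\,\sigma(F,1/R).
\]
\end{lm}
\begin{proof}
Let $|\theta|=1$ and $R'\ge R$. Majorizing $\1_{[R',2R']}$ by a smooth bump, we get
\[
\frac1{R'}\int_{R'}^{2R'}|\hat F(\rho\theta)|^2d\rho
\lesssim\iint\frac{|F(y)||F(y')|\,dy\,dy'}{(1+R'|(y-y')\cdot\theta|)^2}
\lesssim\|F\|_1\sigma(F,1/R).
\]
Also
\[
\sup_{R'\le\rho\le2R'}|\hat k(\rho\theta)|^2\lesssim
\frac1{R'}\int_{R'}^{2R'}\bigl(|\hat k(\rho\theta)|^2+|\rho\,\partial_\rho\hat k(\rho\theta)|^2\bigr)d\rho ,
\]
and $\rho\,\partial_\rho\hat k=-d\,\hat k-\hat k_1$. Multiply the two estimates and integrate in $\theta$. This bounds the integral of $|\hat k\hat F|^2$ over $R'\le|\xi|\le2R'$ by $C\|F\|_1\sigma(F,1/R)$ times the integral of $|\hat k|^2+|\hat k_1|^2$ over the same annulus. Sum over $R'=R,2R,4R,\dots$.
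\end{proof}

\begin{lm}\label{l:var}
Let $\ell(I)=1$, and let $a_I$ be supported in $I\times I$ with $|a_I|\le1$. Suppose that
\[
|a_I(x,y)-a_I(x',y')|\le(|x-x'|+|y-y'|)^\delta
\]
for all points of $\R^d$ such that $x'-y'$ is a positive multiple of $x-y$. Then condition \textup{(iii)} of Definition \ref{d:shift} holds with $\kappa=\delta/(4d+4)$ and $C_0=C_0(d,\delta)$.
\end{lm}
\begin{proof}
By symmetry it suffices to consider $\sha_I$. Let $\|F\|_1=1$, $R=b^{n/2}$ and $\sigma=\sigma(F,1/R)$. Then $1/R\lesssim\sigma\le1$ and $\sigma(E_I^nF,1/R)\lesssim\sigma$. Choose a power $\tau$ of $b$ such that $b^{-n}\le\tau\le1$ and $\tau\asymp\sigma^{1/(4d+4)}$.

Divide $I$ into cubes $J$ of side $\tau$, with centers $y_J$. For $|\theta|=1$ let $\rho\mapsto k_J(\rho\theta)$ be the piecewise linear function which is constant on $(0,\tau]$ and equals $a_I(y_J+\rho\theta,y_J)$ at $\rho=\tau,2\tau,\dots$. Then $k_J$ is supported in a fixed ball, $|k_J|\le1$, $|u\cdot\nabla k_J|\lesssim1/\tau$, and
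\[
|a_I(x,y)-k_J(x-y)|\lesssim\tau^\delta,\qquad y\in J,\ x\ne y .
\]
Let $k_J'$ be the smooth frequency truncation of $k_J$ to $|\xi|\le2R$, with multiplier $1$ on $|\xi|\le R$. Then $|\nabla k_J'|\lesssim R$. Write $\sha_I=U+V$, where
\[
VF=\1_I\sum_J(k_J-k_J')*(F\1_J).
\]
The kernel of $U$ oscillates by $O(\tau^\delta+Rb^{-n})$ on each product of two cubes from $\ch_nI$. Hence $\|(U-E_I^nUE_I^n)F\|_2\lesssim\tau^\delta+1/R\lesssim\sigma^\kappa$. By Lemma \ref{l:four},
\[
\|VF\|_2+\|VE_I^nF\|_2\lesssim\tau^{-d-1}\sigma^{1/2}\lesssim\sigma^{1/4}.\qedhere
\]
\end{proof}

\subsection{The decomposition}
Take a smooth $\zeta$ supported in $[b^{-2}/10,1/10]$ with $\sum_{j\in\Z}\zeta(b^{-j}\rho)=1$ for $\rho>0$. Let $T_j'$ have the kernel $K(x,y)\zeta(b^{-j}|x-y|)$. Let $\Theta_j$ be convolution with $b^{-jd}\varphi(b^{-j}\,\cdot)$, where $\varphi$ is smooth, has integral $1$ and is supported in $|u|\le1/10$. For the standard dyadic cubes $J$ of side $b^j$ take a smooth partition of unity $\{\vartheta_J\}$, with $\vartheta_J$ supported in $2J$ and $|\nabla\vartheta_J|\lesssim b^{-j}$. Put
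\[
\sha_{3J}=(1-\Theta_j)T_j'M_{\vartheta_J}(1-\Theta_j).
\]
Its kernel is supported in $3J\times3J$ and satisfies (i) and (ii) of Definition \ref{d:shift}.

By \eqref{hold}, the kernel of $T_j'M_{\vartheta_J}$ satisfies the rescaled hypothesis of Lemma \ref{l:var}, up to a constant. In particular it is $\delta$-H\"older at scale $b^j$ under simultaneous translation of $x$ and $y$. Composition with $\Theta_j$ preserves the last property and makes the kernel Lipschitz in one variable. Hence the other three terms of $\sha_{3J}$ have kernels that are $\delta$-H\"older in both variables. So Lemma \ref{l:var} gives (iii).

By the three lattice theorem \cite{LN}, the triples of all dyadic cubes can be distributed among $3^d$ dyadic lattices. Keeping only the sides $3b^j$, we see that $\sum_J\sha_{3J}$ is a sum of $3^d$ rough shifts $\sha^{(i)}$.

The operator $T_0=T-\sum_i\sha^{(i)}$ is bounded in $L^2$. Its kernel is the sum of the kernels of $R_j=\Theta_jT_j'+T_j'\Theta_j-\Theta_jT_j'\Theta_j$. These are supported in $|x-y|\le b^j$, are $O(b^{-jd})$, and are $\delta$-H\"older at scale $b^j$ by the argument above. So $T_0$ has a standard kernel. Finally, restricting $\sum_j(T_j'-R_j)$ to $b^j>\e$, and restricting its kernel to $|x-y|>\e$, give kernels that differ by $O(\e^{-d}\1_{|x-y|\le C\e})$. This proves the estimate of $T^\sharp$.\qed

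\section{Proof of (the Domination) Theorem \ref{t:dom}}

For $P\in\cS$ write $\Xi_P=\La|F|\Ra_P\La|G|\Ra_P|P|$.

\subsection{Spread cubes}
Say that $F$ is \emph{spread} on $I$ if, for every slab of width $\ell(I)/b$, the children of $I$ meeting the slab carry at most half of $\int_I|F|$. Let $\cG$ consist of those $I\in\cK$ on which both $F$ and $G$ are spread.

Put $s(I)=|I|\La|F|\Ra_I^{1/2}$. By the Cauchy--Schwarz inequality $\sum_{J\in\ch_1I}s(J)\le s(I)$. If $F$ is not spread on $I$, the choice of $b$ improves the right side to $(\frac16+\frac1{\sqrt2})s(I)\le0.9\,s(I)$. By telescoping, the sum of $s(I)$ over all such $I\subset P$ is at most $10s(P)$. The same holds for $G$. On $\cC(P)$ the averages are at most $4$ times those over $P$. Hence
\[
\sum_{I\in\cC(P)\cap(\cK\setminus\cG)}|\La\sha_IF,G\chi_I\Ra|
\lesssim\sum_{I\in\cC(P)\cap(\cK\setminus\cG)}\La|F|\Ra_I\La|G|\Ra_I|I|\lesssim\Xi_P .
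\]

It remains to treat $I\in\cG$. If $H$ is a slab of width at most $b^{-n}\ell(I)$, then
\begin{equation}\label{half}
\int_{H\cap\{q_I^n\ge j\}}|F|\le2^{-j}\int_I|F|,\qquad j\ge0,
\end{equation}
for every cube $I$, and similarly for $G$. This follows by induction on $n$. Apply the inequality to the children meeting $H$, with $j-1$ in place of $j$ if $I\in\cG$. In that case these children carry at most half of the mass.

\subsection{The error terms}
Let $P\in\cS$ and $k\ge1$. If we replace $|G|$ by its average on each stopping cube of rank $r(P)+k$, the resulting function is at most $A^k\La|G|\Ra_P$ a.e.\ on $P$. The same is true of $|F|$.

\begin{lm}\label{l:err}
Let $u_I\in\Delta_I^nL^2$ for $I\in\cC(P)\cap\cG$. Then
\[
\Bigl|\sum_I\int_{\{r_I^n<k\}}u_IG\chi_I\Bigr|\le
2n^{1/2}A^k\La|G|\Ra_P|P|^{1/2}\Bigl(\sum_I\|u_I\|_2^2\Bigr)^{1/2}.
\]
The same holds with $F$ in place of $G\chi_I$ and $G$.
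\end{lm}
\begin{proof}
Let
\[
u^\sharp=\sup_\e\Bigl|\sum_{\ell(I)>\e}u_I\Bigr|,\qquad
\tilde u=\sup_\e\Bigl|\sum_{\ell(I)>\e}u_I\1_{\{r_I^n<k\}}\Bigr| .
\]
Splitting the generations into residue classes modulo $n$ and using Doob's inequality, we get $\|u^\sharp\|_2^2\le4n\sum\|u_I\|_2^2$. All cubes of $\cC(P)$ have the same rank, so $r_I^n(x)$ increases as $I\ni x$ shrinks. Hence $\tilde u\le u^\sharp$.

Let $S\subset P$ be a stopping cube of rank $r(P)+k$. If $I\in\cC(P)$ contains $x\in S$, then $r_I^n(x)<k$ exactly when $S$ has depth greater than $n$ in $I$. In that case $u_I$ is constant on $S$. So $\tilde u$ is constant on $S$, and we may replace $|G|$ by its averages on these cubes. Thus $\int\tilde u|G|\le A^k\La|G|\Ra_P\int_Pu^\sharp$, and the lemma follows.
\end{proof}

\subsection{From Lemma \ref{l:err} to Theorem \ref{t:dom}}
Fix $P$ and $t$, and let $I$ run over $\cC(P)\cap\cG$. The set $B_I=\{r_I^{Lt}\ge2t\}$ is the disjoint union of the sets $B_{I,t,h}$, $h\le t$. By Lemma \ref{l:count}(ii), $\sum_I\1_{B_I}\le Lt$. We split the double integral $\La\sha_{I,t}F,G\chi_I\Ra$ into three parts, $y$ being the variable of $F$ and $x$ that of $G$.

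\emph{The part $y\in B_I$.} Consider $y\in B_{I,t,h}$. For $x\in C_{I,t,h}$ use the bound on the kernel; this gives a term of $\Lambda_{t,h}(F,G)$. Other points $x$ exist only if $h>t^\eta$. For them apply Lemma \ref{l:err} with $n=Lt$, $k=\lceil h/L\rceil$ and $u_I=\sha_{I,t}(F\1_{B_{I,t,h}})$. By \eqref{slab} and \eqref{half}, since $\kappa\le1/2$,
\[
\sum_I\|u_I\|_2^2\lesssim2^{-2\kappa h}\sum_I\La|F|\Ra_I\int_{B_I}|F|
\lesssim t\,2^{-2\kappa h}\La|F|\Ra_P^2|P| .
\]
By \eqref{L} the contribution is $O(t2^{-\kappa h/2}\Xi_P)$.

\emph{The part $y\notin B_I$, $x\in B_I$.} Consider $x\in B_{I,t,h}$. The points $y\in C_{I,t,h}\setminus B_I$ give at most a constant times a term of $\Lambda_{t,h}(G,F)$. Since $B_I\subset C_{I,t,h}$, the remaining points $y$ form the set $I\setminus C_{I,t,h}$. They are treated as above, with $u_I=\sha_{I,t}^*(G\chi_I\1_{B_{I,t,h}})$, and give the same error.

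\emph{The part $x,y\notin B_I$.} Let $F'$ be obtained from $F\1_P$ by averaging over the stopping cubes of rank $r(P)+2t$. Then $|F'|\le A^{2t}\La|F|\Ra_P$. The functions $F$ and $F'$ have the same integral over each $J\in\ch_{Lt}I$ outside $B_I$. Therefore
\[
u_I:=\sha_{I,t}(F\1_{I\setminus B_I})=\sha_{I,t}(\Delta_I^{Lt}F'-F'\1_{B_I}),
\]
and \eqref{slab} gives $\sum_I\|u_I\|_2^2\lesssim t\,b^{-\kappa Lt/4}\|F'\|_2^2$. By Lemma \ref{l:err} with $k=2t$ and by \eqref{L}, the contribution is $O(t2^{-t}\Xi_P)$.

Since $\sum_t\bigl(t2^{-t}+\sum_{h>t^\eta}t2^{-\kappa h/2}\bigr)<\infty$, the theorem follows.\qed

\section{Proof of (the Embedding) Theorem \ref{t:emb} in $L^2$}

\subsection{Properties of the bumps}
We may assume that $F,G\ge0$ and that neither weight vanishes a.e.\ on $I_0$. Replacing $s\Psi_i(s)$ by its least concave majorant changes it by a factor of at most $2$, so we may assume it concave. After multiplying $\Psi_i$ and $v$ by constants, we have $C_{\Psi_i}=1$ and $[v,w]\le1$. Put
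\[
\nu(I)=|I|\,\bn_{\Psi_1}(N_I^v),\qquad\omega(I)=|I|\,\bn_{\Psi_2}(N_I^w),\qquad\psi(k)=\Psi_2(2^{1-k}).
\]
Then $\nu(I)\omega(I)\le|I|^2$. By concavity $\nu$ and $\omega$ are \emph{superadditive}: for instance, $\sum\omega(J)\le\omega(I)$ for disjoint $J\subset I$. The sequence $\psi$ increases, and
\begin{equation}\label{psi}
\sum_t\frac t{\psi(t)}\le2\sum_{k\ge1}\frac1{\psi(k)}\le4,
\qquad w(O_I^k)\le\frac{\omega(I)}{\psi(k)} .
\end{equation}
The last inequality holds because the normalized distribution function $N$ of $w\1_{O_I^k}$ is at most $2^{1-k}$, so that $\psi(k)N\le N\Psi_2(N)$.

The next lemma is \cite[Theorem 2.6]{NRTV}. We include a short proof to keep track of the constant.

\begin{lm}\label{l:carl}
For a Carleson family $\cV$ and any cube $I$,
\[
\sum_{V\in\cV,\,V\subset I}\frac{w(V)^2}{\omega(V)}\lesssim w(I),\qquad
\sum_{V\in\cV}\frac{F(V)^2}{\omega(V)}\lesssim\|f\|_2^2 .
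\]
The same holds for $v,\nu,G,g$.
\end{lm}
\begin{proof}
By the Cauchy--Schwarz inequality, $w(V)^2/\omega(V)\le|V|\int N_V^w/\Psi_2(N_V^w)\,d\lambda$. Fix $\lambda$. The cubes $V\subset I$ with $2^{-k}<N_V^w(\lambda)\le2^{1-k}$ have total measure $\lesssim2^k|I|N_I^w(\lambda)$. So they contribute $\lesssim|I|N_I^w(\lambda)/\psi(k)$ to the sum of the integrands. Summing in $k$ and integrating in $\lambda$ gives the first estimate. The second follows from it by the Carleson embedding theorem for the measure $w\,dx$.
\end{proof}

Put $\beta_S^2=G(S)^2/\nu(S)$, so that $\sum_{S\in\cS}\beta_S^2\lesssim\|g\|_2^2$.

\subsection{Splitting the form}
Let $\cS(I,t,h)$ be the set of stopping cubes $S\subset I$ of depth at most $Lt$ such that $t<r(S)-r(I)\le2t$ and $h\le q_I^t<2h$ on $S$. Such cubes have depth greater than $t$, so $q_I^t$ is constant on them. Each point of $B_{I,t,h}$ lies in $t$ of them. Hence
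\begin{equation}\label{aver}
F(B_{I,t,h})\le\frac1t\sum_{S\in\cS(I,t,h)}F(S).
\end{equation}

We first dispose of small $h$. Let $\mu(P,S)$ be the number of $I\in\cC(P)\cap\cG$ with $S\in\cS(I,t,h)$. By Lemma \ref{l:count}(i), $\sum_P\mu(P,S)\lesssim h$. For fixed $P$ only $t$ ranks of $S$ occur, so $\sum_S\mu(P,S)\omega(S)\lesssim ht\,\omega(P)$. Since $\La G\Ra_P^2\,\omega(P)\le\beta_P^2$, the Cauchy--Schwarz inequality gives
\[
\Lambda_{t,h}\le\frac4t\sum_{P,S}\mu(P,S)F(S)\La G\Ra_P
\lesssim\frac1t\Bigl(h\sum_S\frac{F(S)^2}{\omega(S)}\Bigr)^{1/2}\Bigl(ht\sum_P\beta_P^2\Bigr)^{1/2}.
\]
This is $\lesssim ht^{-1/2}\|f\|_2\|g\|_2$, which is summable over $h\le t^{1/4}$.

It remains to estimate
\begin{equation}\label{rest}
\sum_t\sum_{h\le t}\sum_{I\in\cG}\frac{c_{I,t,h}}t\sum_{S\in\cS(I,t,h)}F(S),
\qquad c_{I,t,h}:=\frac{G(\{r_I^{Lt}\ge\lceil h/L\rceil\})}{|I|}.
\end{equation}
Let $\phi_S=F(S)/w(S)$. The \emph{principal cubes} are $I_0$ and, inside each principal $Q$, the maximal $S\in\cS$ with $\phi_S>2\phi_Q$. Let $\pi S$ be the least principal cube containing $S$. Then $F(S)\le2\phi_{\pi S}w(S)$, and by the maximal theorem for the measure $w\,dx$
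\begin{equation}\label{princ}
\sum_Q\phi_Q^2w(Q)\le\int\Bigl(\sum_Q\phi_Q\1_Q\Bigr)^2w\lesssim\|f\|_2^2 .
\end{equation}
Call a term of \eqref{rest} \emph{near} if $r(\pi S)>r(I)-t$, and \emph{far} otherwise.

\subsection{The near terms}
For each $t$, divide the generations of $\cL$ into \emph{windows} $W$ of $t$ consecutive generations. For $y\in I\in\cG$ let $h(I,y)$ be the value of $h$ with $h\le q_I^t(y)<2h$. For $m\ge t$ put
\[
H_{t,m,W}(y)=\sum_{I\in\cG\cap W}c_{I,t,h(I,y)}\1_{O_I^m}(y).
\]

\begin{lm}\label{l:win}
$\displaystyle\sum_W\int H_{t,m,W}^2\,w\lesssim\frac t{\psi(m)}\|g\|_2^2$.
\end{lm}
\begin{proof}
Let $\beta(I,n)^2$ be the sum of $\beta_S^2$ over the stopping cubes $S\subsetneq I$ of depth at most $n$. The numbers $z_i=G(\{r_I^{Lt}\ge i\})$ decrease. By the Cauchy--Schwarz inequality and superadditivity, $\sum_{i\ge1}z_i^2\le\nu(I)\beta(I,Lt)^2$. Also $\sum_hhz_{\lceil h/L\rceil}^2\le2L\sum_{i\ge1}z_i^2$. Therefore
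\begin{equation}\label{Z}
Z(I)^2:=\sum_{h\le t}h\,c_{I,t,h}^2\quad\text{satisfies}\quad\omega(I)Z(I)^2\lesssim\beta(I,Lt)^2 .
\end{equation}

For $I\in\cG\cap W$ let $Z_I^\sharp=\max\{Z(J)\1_{O_J^m}:J\in\cG\cap W,\ J\subset I\}$. The set $\{Z_I^\sharp>\lambda\}$ is covered by the sets $O_J^m$, where $J$ runs over the maximal such cubes with $Z(J)>\lambda$. By \eqref{psi} and \eqref{Z}, its $w$-measure is $\lesssim\lambda^{-2}\beta(I,2Lt)^2/\psi(m)$. Hence for every set $E$
\begin{equation}\label{kolm}
\int_EZ_I^\sharp\,w\lesssim\Bigl(\frac{w(E)}{\psi(m)}\Bigr)^{1/2}\beta(I,2Lt).
\end{equation}

Number the cubes of $\cG\cap W$ containing $y$, starting from the smallest. The $j$th cube $J$ has $h(J,y)>j/2$, and so $c_{J,t,h(J,y)}\le(2/j)^{1/2}Z(J)$. The number of $I$ is less than $2h(I,y)$. So the part of $H_{t,m,W}(y)$ coming from the cubes $J\subset I$ is $\lesssim h(I,y)^{1/2}Z_I^\sharp(y)$.

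Let $E_h=\{y\in O_I^m:h(I,y)=h\}$. Expanding the square and using \eqref{kolm}, we get
\begin{align*}
\int H_{t,m,W}^2\,w&\lesssim\sum_{I\in\cG\cap W}\sum_hh^{1/2}c_{I,t,h}\Bigl(\frac{w(E_h)}{\psi(m)}\Bigr)^{1/2}\beta(I,2Lt)\\
&\le\sum_{I\in\cG\cap W}Z(I)\Bigl(\frac{w(O_I^m)}{\psi(m)}\Bigr)^{1/2}\beta(I,2Lt)
\lesssim\sum_{I\in\cG\cap W}\frac{\beta(I,2Lt)^2}{\psi(m)} .
\end{align*}
Finally, $\sum_I\beta(I,2Lt)^2\le2Lt\sum_S\beta_S^2$.
\end{proof}

Put $H=\sup_{t\le m,\,W}(m/t)^{1/4}H_{t,m,W}$. By the lemma and \eqref{psi},
\begin{equation}\label{H}
\int H^2w\lesssim\sum_m\sum_{t\le m}\frac{(mt)^{1/2}}{\psi(m)}\|g\|_2^2\lesssim\|g\|_2^2 .
\end{equation}
The sum of the near terms is at most
\[
2\sum_Q\phi_Q\int_Q\sum_t\Sigma_{Q,t}(y)\,w(y)\,dy,\qquad
\Sigma_{Q,t}(y)=\frac1t\sum c_{I,t,h(I,y)},
\]
where the last sum is over the near pairs $(I,S)$ with $y\in S$ and $\pi S=Q$.

Fix $y\in Q$ of finite rank, and let $n=r(y)-r(Q)+1$. A cube $I$ in this sum is paired with at most $\min(t,n)$ cubes $S$. It satisfies
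\[
r(Q)-2t\le r(I)<r(Q)+t,\qquad r_I^{Lt}(y)>t .
\]
By Lemma \ref{l:count}(ii), all these $I$ lie in $O(1)$ windows. They also satisfy $r(y)-r(I)\ge\max(t,n-t)\ge m$, where $m$ is the largest power of $2$ not exceeding $\max(t,n/2)$. Consequently
\[
\Sigma_{Q,t}(y)\lesssim\min\Bigl(1,\frac nt\Bigr)\Bigl(\frac tm\Bigr)^{1/4}H(y)
\lesssim\min\Bigl(\frac nt,\Bigl(\frac tn\Bigr)^{1/4}\Bigr)H(y).
\]
The sum over $t$ is $\lesssim H(y)$. By \eqref{princ} and \eqref{H}, the near terms contribute $\lesssim\|f\|_2\|g\|_2$.

\subsection{The far terms}
We may restrict $t$ to a finite range. Let $\cT$ be the finite tree of all cubes down to a generation deep enough to include the families $\ch_{Lt}I$, $I\in\cG$. Give each leaf $J$ the mass $\nu(J)$, and each other $J\in\cT$ the mass $\nu(J)-\sum_{J'\in\ch_1J}\nu(J')\ge0$. This defines a measure $\hat\nu$ on $\cT$, for which the set $\hat I=\{J\in\cT:J\subset I\}$ has mass $\nu(I)$. Below, $\|\cdot\|$ is the norm of $L^2(\hat\nu)$.

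Let $\gamma_j=\sum\frac{G(S)}{\nu(S)}\1_{\hat S}$, where the sum is over $S\in\cS\cap\cT$ of rank $j$. Then $\sum_j\|\gamma_j\|^2\lesssim\|g\|_2^2$. Let $\gamma_j^\sharp$ be the uncentered maximal function of this sequence in the variable $j\in\Z$. For a principal cube $Q$ and $J\in\cT$, consider the numbers
\[
\gamma^\sharp_{r(S)}(J),\qquad S\in\cS,\quad S\supset J,\quad\pi S=Q .
\]
Let $\Gamma_{Q,h}(J)$ be the $h$th largest of them, or $0$ if there are fewer than $h$. Put $\tilde\Gamma_{Q,h}=\sum_{i\ge0}\Gamma_{Q,2^ih}$. By Young's inequality for sequences and the maximal theorem on $\Z$,
\begin{equation}\label{Gam}
\sum_{Q,h}h\|\tilde\Gamma_{Q,h}\|^2\lesssim\sum_{Q,h}h\|\Gamma_{Q,h}\|^2
\le2\sum_j\|\gamma_j^\sharp\|^2\lesssim\|g\|_2^2 .
\end{equation}

Consider a far term with $\pi S=Q$, and let $k=\lceil h/L\rceil$. For each $1\le i\le k$ we have $|I|c_{I,t,h}\le\int_{\hat I}\gamma_{r(I)+i}\,d\hat\nu$. Moreover
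\[
\frac1k\sum_{i=1}^k\gamma_{r(I)+i}\le2L\gamma_j^\sharp\qquad\text{for all }r(I)-h<j\le r(I).
\]
Since $r(Q)\le r(I)-t\le r(I)-h$, the $h$ stopping cubes of these ranks $j$ that contain $I$ lie between $S$ and $Q$. So $\pi$ maps them to $Q$, and we conclude that
\[
c_{I,t,h}\lesssim\frac1{|I|}\int_{\hat I}\Gamma_{Q,h}\,d\hat\nu .
\]

Now fix the ratio $D=t/h$, and put
\[
B'_{I,h}=\{y\in I:r_I^{LDh}(y)\ge Dh,\ h\le q_I^{Dh}(y)<2h\},\qquad
E_{I,h}=B'_{I,h}\setminus\bigcup_{h'<h}B'_{I,h'},
\]
where $h'$ also runs over powers of $2$. Then
\[
\frac1t\sum_{S\in\cS(I,t,h)}w(S)\le w(B'_{I,h})\le\sum_{h'\le h}w(E_{I,h'}).
\]
So the far terms with this ratio add up to at most a constant times
\begin{equation}\label{far}
\sum_Q\phi_Q\sum_h\int X_{Q,h}\tilde\Gamma_{Q,h}\,d\hat\nu,\qquad
X_{Q,h}=\sum_{I\in\cG,\,I\subset Q}\frac{w(E_{I,h})}{|I|}\1_{\hat I}.
\end{equation}

\begin{lm}\label{l:test}
$\displaystyle\sum_h\frac1h\|X_{Q,h}\|^2\lesssim\frac{w(Q)}D$.
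\end{lm}

By this lemma, \eqref{princ}, \eqref{Gam} and the Cauchy--Schwarz inequality, the sum \eqref{far} is $\lesssim D^{-1/2}\|f\|_2\|g\|_2$. Summation over $D$ then completes the proof of Theorem \ref{t:emb}(i).

\subsection{Proof of Lemma \ref{l:test}}
All cubes below lie in $Q$, and $t=Dh$. Put
\[
\rho_I=\frac{w(I)}{\omega(I)},\qquad\rho_{I,h}=\min\Bigl(\rho_I,\frac1{\psi(t)}\Bigr),\qquad x_I=\frac{w(E_{I,h})}{|I|}\quad(I\in\cG).
\]

\emph{Step 1. For every cube $U$ and every $\lambda\ge0$,}
\begin{equation}\label{K}
\sum_{I\in\cG,\ I\subset U,\ \rho_{I,h}\le\lambda}x_I\nu(I)\lesssim
h\min\Bigl(\lambda|U|,\ \bigl(\lambda\,w(U)\nu(U)\bigr)^{1/2}\Bigr).
\end{equation}
Apply Lemma \ref{l:sel} to the cubes of this sum, with $z=\nu$. The sets $E_{I,h}$ with $V(I)=V$ lie in $O_V^t$, and by Lemma \ref{l:count} their overlap is $\lesssim h$. Also $w(O_V^t)\le\rho_{V,h}\omega(V)$. So the sum is at most a constant times
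\[
h\sum_{V\in\cV}\frac{\nu(V)}{|V|}\rho_{V,h}\omega(V)\le
h\sum_{V\in\cV}|V|\min\Bigl(\lambda,\frac{w(V)\nu(V)}{|V|^2}\Bigr).
\]
The first bound follows. By the Cauchy--Schwarz inequality, the maximal $V$ with $w(V)\nu(V)>s|V|^2$ have total measure at most $(w(U)\nu(U)/s)^{1/2}$. Since $\cV$ is Carleson, integration over $0<s<\lambda$ gives the second bound.

\emph{Step 2. Crossings.} Fix $\lambda>0$. Let $\cU_1(\lambda)$ consist of the maximal cubes with $\rho_I>\lambda$. Given $\cU_i(\lambda)$, let $\cU_i'(\lambda)$ consist of the maximal subcubes of its members with $\rho_I\le\lambda/2$. Let $\cU_{i+1}(\lambda)$ consist of the maximal subcubes of the latter with $\rho_I>\lambda$. The cubes of $\cU_i'$ inside $U\in\cU_i$ have total $w$-measure at most $\lambda\omega(U)/2\le w(U)/2$. Hence
\begin{equation}\label{cross}
\sum_{U\in\cU_i(\lambda)}w(U)\le2^{1-i}w(Q),\qquad\sum_{U\in\cU_i'(\lambda)}w(U)\le2^{-i}w(Q).
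\end{equation}
A descending chain along which $\rho$ passes from a value $\le\lambda/2$ to a value $>\lambda$ contains a cube of some $\cU_i(\lambda)$. For the opposite passage it contains a cube of some $\cU_i'(\lambda)$.

\emph{Step 3. Expanding the square.} We have
\[
\|X_{Q,h}\|^2\le2\sum_Ix_I\sum_{J\subset I}x_J\nu(J).
\]
By \eqref{K}, the pairs with $\rho_{J,h}\le4\rho_{I,h}$ contribute $\lesssim h\sum_Iw(E_{I,h})\rho_{I,h}$.

For any other pair choose $\lambda\in2^\Z$ with $\lambda<\rho_{J,h}\le2\lambda$. Then $\lambda<1/\psi(t)$, $\rho_J>\lambda$ and $\rho_I=\rho_{I,h}<\lambda/2$. So $J\subset U\subset I$ for some $i$ and some $U\in\cU_i(\lambda)$. On $\hat U$ we have $\sum_{I\supset U}x_I\le X_{Q,h}$. By \eqref{K} and \eqref{cross}, these pairs contribute at most a constant times
\[
h\sum_{\lambda<1/\psi(t)}\sum_i\sum_{U\in\cU_i(\lambda)}\bigl(\lambda\,w(U)\nu(U)\bigr)^{1/2}\min_{\hat U}X_{Q,h}
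\lesssim h\Bigl(\frac{w(Q)}{\psi(t)}\Bigr)^{1/2}\|X_{Q,h}\| .
\]
It follows that
\[
\frac1h\|X_{Q,h}\|^2\lesssim\sum_Iw(E_{I,h})\rho_{I,h}+\frac h{\psi(Dh)}w(Q).
\]
By \eqref{psi}, the last terms add up to $O(w(Q)/D)$.

\emph{Step 4. Counting along a chain.} It remains to estimate
\[
\sum_{I,h}w(E_{I,h})\rho_{I,h}=\int_Q\int_0^\infty\#\mathcal A(y,\lambda)\,d\lambda\,w(y)\,dy .
\]
Here $\mathcal A(y,\lambda)$ is the set of $I\in\cG$ such that $\rho_I>\lambda$ and $y\in E_{I,h}$ for some $h$ with $\psi(Dh)<1/\lambda$. This $h$ is unique; write $t_I=Dh$. Then $t_I\le\tau(\lambda):=\#\{k\ge1:\psi(k)<1/\lambda\}$.

Let $\mathcal B(y,\lambda)$ be the set of stopping cubes that are among the $\tau(\lambda)$ largest stopping cubes $S$ with $y\in S\subsetneq I$, for some $I$ with $\rho_I>\lambda$. Identify the chain of cubes containing $y$ with consecutive integers, increasing downwards. For $I\in\mathcal A$, the interval $[I,I+t_I)$ contains fewer than $2t_I/D$ elements of $\mathcal A$, while $(I,I+Lt_I]$ contains at least $t_I$ elements of $\mathcal B$.

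Going from left to right, choose disjoint intervals $[I,I+t_I)$ that cover $\mathcal A$. On each of them the maximal function of $\1_{\mathcal B}$ is at least $1/(L+1)$. By the weak type inequality on $\Z$, their total length is $\lesssim\#\mathcal B$. Thus $\#\mathcal A\lesssim\#\mathcal B/D$.

If $S\in\mathcal B$ and $\rho_S\le\lambda/2$, then $S$ is among the $\tau(\lambda)$ largest stopping cubes of the chain contained in some $U\in\bigcup_i\cU_i'(\lambda)$. Hence, by \eqref{cross},
\[
\int_Q\#\mathcal B(y,\lambda)\,w(y)\,dy\le\sum_{S\in\cS,\ S\subset Q,\ \rho_S>\lambda/2}w(S)+\tau(\lambda)w(Q).
\]
The integral of the right side in $\lambda$ equals
\[
2\sum_{S\in\cS,\,S\subset Q}\frac{w(S)^2}{\omega(S)}+w(Q)\sum_{k\ge1}\frac1{\psi(k)} .
\]
This is $\lesssim w(Q)$ by Lemma \ref{l:carl} and \eqref{psi}.\qed

\section{Proof of Theorem \ref{t:emb} in $L^p$, and its sharpness}

\subsection{An elementary embedding}
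Now let $\nu(I)=|I|\|v\|_{L^{\Phi_1}(I)}$ and $\omega(I)=|I|\|w\|_{L^{\Phi_2}(I)}$, so that $\nu(I)^{1/p}\omega(I)^{1/p'}\le|I|$. Again let $F,G\ge0$.

\begin{lm}\label{l:p}
Let $k\ge1$ and $\mu_I=\sum_{m\ge k/2}\mu_{I,m}$. Suppose that $\mu_{I,m}\ge0$ is supported on a subset of $I$ of measure $\lesssim2^{-cm}|I|$, with a fixed $c>0$, and that $\sum_I\mu_{I,m}^p\le Rm$. Then
\[
\Bigl(\sum_I\omega(I)^{1-p}\Bigl(\int\mu_IF\Bigr)^p\Bigr)^{1/p}\lesssim R^{1/p}k^{-\e_2}\|f\|_p .
\]
The same holds with $p',\nu,G,g,\e_1$ in place of $p,\omega,F,f,\e_2$.
\end{lm}
\begin{proof}
By H\"older's inequality in Orlicz spaces, a set $E\subset I$ of measure $\lesssim2^{-cm}|I|$ satisfies $w(E)^{1/p'}\lesssim m^{-1/p-\e_2}\omega(I)^{1/p'}$. So
\[
\int\mu_{I,m}F\lesssim m^{-1/p-\e_2}\omega(I)^{1/p'}\|\mu_{I,m}f\|_p .
\]
Thus each $m$ contributes $\lesssim R^{1/p}m^{-\e_2}\|f\|_p$, and we sum over $m$.
\end{proof}

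In particular, if $\cV$ is Carleson, $E_V\subset V$ and $|E_V|\le2^{1-k}|V|$, then
\begin{equation}\label{pcarl}
\Bigl(\sum_{V\in\cV}\nu(V)^{1-p'}G(E_V)^{p'}\Bigr)^{1/p'}\lesssim k^{-\e_1}\|g\|_{p'},
\end{equation}
and similarly for $F$. To see this, let $n_V(x)$ be the number of cubes of $\cV$ that contain $x$ and lie in $V$. It is exponentially integrable on $V$ by the John--Nirenberg inequality. Split $E_V$ into the sets where $m\le\max(k,n_V)<2m$, and apply the lemma with $R=2$.

\subsection{Summing the form}
Fix $h\le t$, and let $k=k(t,h)$. Split $B_{I,t,h}$ and $C_{I,t,h}$ according to the condition $m\le r(\cdot)-r(I)<2m$. By Lemma \ref{l:count}, the pieces of the sets $B_{I,t,h}$ with a given $m$ have overlap $\lesssim mh/t$. If $h>t^\eta$, those of the sets $C_{I,t,h}$ have overlap $\lesssim mt/h$. So H\"older's inequality, \eqref{Om} and Lemma \ref{l:p} give
\begin{equation}\label{p1}
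\Lambda_{t,h}\lesssim(t/h)^{1-2/p}\,t^{-\e_2}h^{-\e_1}\|f\|_p\|g\|_{p'},\qquad h>t^\eta .
\end{equation}

For a second estimate apply Lemma \ref{l:sel} to $\cG$, with $z(I)=G(O_I^k)$. Put $\mu_V=\sum_{V(I)=V}\1_{B_{I,t,h}}$. Then $\mu_V\lesssim h\1_{O_V^{2t}}$, and
\[
\Lambda_{t,h}\le2\sum_{V\in\cV}\frac{G(O_V^k)}{|V|}\int\mu_VF .
\]
Split $\mu_V$ as above. Lemma \ref{l:p} applies with $R\lesssim h^p/t$, and together with \eqref{pcarl} it gives
\begin{equation}\label{p2}
\Lambda_{t,h}\lesssim h\,t^{-1/p-\e_2}\max(k,1)^{-\e_1}\|f\|_p\|g\|_{p'} .
\end{equation}

Use \eqref{p1} for $h\ge\sqrt t$ and \eqref{p2} for $h<\sqrt t$. For $h\le t^\eta$ the factor in \eqref{p2} is at most $t^{-\e_2}$. For the other $h$ the factors are monomials in $h$ and $t$, so it suffices to check them at $h=1$, $\sqrt t$, $t$. The values there are
\[
t^{-1/p-\e_2},\qquad t^{(1-2/p-\e_1-2\e_2)/2},\qquad t^{-\e_1-\e_2}.
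\]
By \eqref{range} all three exponents are negative. For each $t$ there are $1+\log_2t$ values of $h$, so the series converges. This proves Theorem \ref{t:emb}(ii).\qed

\subsection{An example}
\begin{prop}\label{p:ex}
Let $d=1$. Suppose that $\e_1+2\e_2<1-2/p$ or $2\e_1+\e_2<2/p-1$. Then there are rough shifts $\sha$ with fixed parameters, and weights satisfying \eqref{pbump} for all $I\in\cL$, such that the norm of $M_{v^{1/p}}\sha M_{w^{1/p'}}$ in $L^p$ is arbitrarily large.
\end{prop}
\begin{proof}
By duality it suffices to treat the first case. An interval of \emph{level} $j$ is a $b$-adic interval of length $b^{-j}$. Fix a large $N$ and let $U_0=[0,1)$. For $0\le i<N$, take each interval of level $(i+1)N-1$ in $U_i$. Put its first child into $U_{i+1}$. In its second child choose two intervals of level $(i+1)N+N^2$, and put one into $Y_i^+$ and the other into $Y_i^-$. Finally, in each interval of level $N^2$ in $U_N$ choose two intervals of level $N^2+N$, one for $X^+$ and one for $X^-$. Define
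\[
v=b^{2N}\1_{X^+},\qquad w=\sum_{i<N}b^{N^2-i(p'-1)}\1_{Y_i^+}.
\]
Then $\int v=1$ and $w(Y_i^+)=b^{-ip'-1}$.

Let $\cK_i$ be the set of intervals in $U_i$ with level in $[iN,(i+1)N)$. These are the only lattice intervals in $[0,1)$ on which neither weight vanishes identically. For $I\in\cK_i$,
\[
\|v\|_{L^{\Phi_1}(I)}^{1/p}\lesssim b^{i/p}N^{1/p'+\e_1},\qquad
\|w\|_{L^{\Phi_2}(I)}^{1/p'}\lesssim b^{-i/p}N^{2/p+2\e_2}.
\]
On larger intervals the norms are no greater than on $[0,1)$. So the supremum in \eqref{pbump} over $\cL$ is $\lesssim N^{1/p'+2/p+\e_1+2\e_2}$.

For $I\in\cK_i$ and $x,y\in I$ let
\[
a_I(x,y)=|I|^{-1}(\1_{X^+}-\1_{X^-})(x)\,(\1_{Y_i^+}-\1_{Y_i^-})(y),
\]
and let all other blocks be zero. Conditions (i) and (ii) of Definition \ref{d:shift} are clear. In (iii) the left side vanishes for $n\ge2N^2$. For smaller $n$, let $\sigma=\sigma(F,b^{-n/2}|I|)$. The set $(Y_i^+\cup Y_i^-)\cap I$ has measure at most $2b^{-N^2}|I|$ and consists of at most $2b^N$ intervals, each shorter than $b^{-n/2}|I|$. Also $|X^\pm\cap I|\le b^{-N}|I|$. Hence
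\[
|I|^{1/2}\|\sha_IF\|_2\lesssim b^{-N/2}\min(\|F\|_1,b^N\sigma),\qquad
|I|^{1/2}\|\sha_I^*F\|_2\lesssim b^{-N^2/2}\|F\|_1 .
\]
Since $\sigma\ge b^{-N^2}\|F\|_1$, both quantities are $\lesssim(\|F\|_1\sigma)^{1/2}$. Replacing $F$ by $E_I^nF$ at most triples $\sigma$. So (iii) holds with $\kappa=1/2$, uniformly in $N$.

On $Y_i^+$ we have $\sha^*v=Nb^i$, and so $\int|\sha^*v|^{p'}w=N^{p'+1}/b$. Testing the transposed operator on $v^{1/p'}$ shows that the norm is $\gtrsim N^{1+1/p'}$. After normalizing $v$, it is $\gtrsim N^{1-2/p-\e_1-2\e_2}$, which tends to infinity.
\end{proof}

\section{Concluding remarks and open problems}\label{s:rem}

\subsection{The assumptions on the bumps}
A classical example shows that the integrability condition cannot be relaxed. On $\R$ take $w=\1_{[0,1]}$ and $v(x)=\1_{[2,\infty)}(x)\,x/\Psi_2(1/x)$. Then $[v,w]\le2\Psi_1(1)$. The squared $L^2(v)$ norm of the Hilbert transform of $w$ is comparable to $\int_0^{1/2}ds/(s\Psi_2(s))$. The case of $\Psi_1$ is dual.

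Bump conditions are also stated in terms of norms $\|w^{1/2}\|_{L^B(I)}$, and \eqref{orl} corresponds to $B(t)=\Phi(t^2)$. That formulation admits in addition irregular Young functions, for which $B(t)/t^2$ is far from monotone. Our proof uses the monotonicity of $\Psi$ in an essential way, starting from \eqref{psi}. We claim nothing for such functions.

\subsection{The dependence on $C_\Psi$}
For $\Psi(s)=s^{-\e}$ we have $C_\Psi=1/\e$. If $\e=c_d/[w]_{A_\infty}$, the sharp reverse H\"older inequality \cite{HP} gives $\bn_\Psi(N_I^w)\lesssim\La w\Ra_I$. So Theorem \ref{t:main} contains the estimate
\[
\|M_{v^{1/2}}TM_{w^{1/2}}\|^2\lesssim[v]_{A_\infty}[w]_{A_\infty}\sup_I\La v\Ra_I\La w\Ra_I .
\]
For $w=v^{-1}$ this gives the bound $[v]_{A_2}^{3/2}$ of \cite{HL}, now for all rough \cz operators. Since that bound is sharp, the product $C_{\Psi_1}C_{\Psi_2}$ in Theorem \ref{t:main} has the right order on these examples.

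\subsection{Other exponents}
For rough shifts, $p=2$ is the only exponent at which all the logarithmic bumps of the smooth theory suffice. Two questions are not settled here. One is whether the example of Proposition \ref{p:ex} can be transferred to homogeneous kernels. The other is what happens when equality holds in \eqref{range}.

\end{document}
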